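\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\oRic}{\overline{\rm Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Optimal horizontal Ricci pinching for steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady gradient Ricci soliton of dimension $n\ge4$ with nonnegative curvature operator and horizontally $\epsilon$-pinched Ricci curvature is the Bryant soliton, without any noncollapsing assumption. For $\kappa$-noncollapsed solitons we determine how fast the pinching constant may decay. The conclusion still holds if the constant on the level set $\{f=r\}$ is $c/\log r$ with $c>\frac12$, and the number $\frac12$ is optimal in every dimension $n\ge4$.
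\end{abstract}
\maketitle

\section{Introduction}

Steady Ricci solitons are models for Type II singularities of the Ricci flow, and a basic problem is to find conditions which single out the Bryant soliton among them. Brendle showed that noncollapsing is such a condition for non-flat solitons in dimension three \cite{Br1}. In higher dimensions he proved uniqueness for positively curved, asymptotically cylindrical solitons \cite{Br2}. Deng and Zhu \cite{DZ1} then derived the cylindrical asymptotics from a pinching condition on the level sets of the potential.

In this paper a steady soliton $(M^n,g,f)$ is complete and connected, and satisfies $\Ric=\nabla^2f$. If it is not Ricci flat, we normalize it by $R+|\nabla f|^2=1$. When $\Ric>0$ and there is an equilibrium point $o$, that is, $\nabla f(o)=0$, we put $f(o)=0$. Then $f$ is proper, and $\Sigma_r=\{f=r\}$ is diffeomorphic to $\Sp^{n-1}$ for $r>0$ \cite[Lemma 2.1]{DZ1}. Bars refer to the induced metric of $\Sigma_r$.

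\begin{defi}
For a steady soliton with $\Ric>0$ and an equilibrium point, let
$$\epsilon(r)=\min\{\oRic(v,v)/R(x)\ |\ x\in\Sigma_r,\ v\in T_x\Sigma_r,\ |v|=1\}.$$
The Ricci curvature is horizontally $\epsilon$-pinched if $\epsilon(r)\ge\epsilon>0$ for all large $r$.
\end{defi}

The main theorem of \cite{DZ1} says that a $\kappa$-noncollapsed steady soliton with nonnegative curvature operator and horizontally $\epsilon$-pinched Ricci curvature is the Bryant soliton. Deng and Zhu later replaced the pinching by linear curvature decay \cite{DZ3}. Other characterizations were found by Zhao--Zhu \cite{ZZ}, Chan--Ma--Zhang \cite{CMZ2} and Hebbar \cite{He}. Recently Chan and Lai removed the curvature assumption from Brendle's theorem \cite{CL}, and the noncollapsed four-dimensional solitons with nonnegative curvature were classified by Deng \cite{De} and Fang \cite{Fa}. Each of these results assumes noncollapsing or cylindrical asymptotics.

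Our first result removes the noncollapsing assumption. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\Ric$ and let $\bn=\nabla f/|\nabla f|$. If the sectional curvature is nonnegative, the Gauss equation gives
\begin{equation}\label{gauss}
\Ric(v,v)-\Ric(\bn,\bn)\le\oRic(v,v)\le|\nabla f|^{-2}\Ric(v,v)
\end{equation}
for unit vectors $v\in T\Sigma_r$. Hence $\lambda_2\ge|\nabla f|^2\epsilon(f)R$. So horizontal pinching implies, with a smaller $\epsilon>0$,
\begin{equation}\label{two}
\lambda_1+\lambda_2\ge\epsilon R\quad\text{on }M.
\end{equation}

\begin{theo}\label{A}
Let $(M^n,g,f)$, $n\ge4$, be a non-flat steady soliton with nonnegative sectional curvature which satisfies \eqref{two}. Then it has positive Ricci curvature and an equilibrium point, it is $\kappa$-noncollapsed, and $C^{-1}\le Rf\le C$ outside a compact set. If moreover the curvature operator is nonnegative, or if $n=4$, then it is the Bryant soliton.
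\end{theo}

The theorem fails for $n=3$, where \eqref{two} holds with $\epsilon=\frac12$ on all of Lai's flying wings \cite{La}. Nonnegative sectional curvature does not suffice for the last assertion in general, because of Chi's positively curved solitons asymptotic to paraboloids over Jensen spheres \cite{Ch}. A counterpart of Theorem \ref{A} for two-convex translators is due to Bourni and Langford \cite{BoL}.

Next we let the pinching constant tend to zero, and we find the exact threshold.

\begin{theo}\label{B}
Let $(M^n,g,f)$, $n\ge4$, be a $\kappa$-noncollapsed steady soliton with nonnegative curvature operator, positive Ricci curvature and an equilibrium point. If
$$\liminf_{r\to\infty}\epsilon(r)\log r>\tfrac12,$$
then it is the Bryant soliton.
\end{theo}

\begin{theo}\label{C}
For every $n\ge4$, Lai's noncollapsed $\mathbb Z_2\times O(n-1)$-symmetric solitons with positive curvature operator \cite{La}, other than the Bryant soliton, satisfy $\lim_{r\to\infty}\epsilon(r)\log r=\frac12$.
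\end{theo}

Logarithmic rates of this kind are known from the asymptotics of ancient flows near round cylinders. See \cite{ABDS,MMS,HHS,Xi} for symmetric solutions and Bamler--Lai \cite{BL} for the general case. We expect that Theorem \ref{B} can also be deduced from \cite{BL} when the asymptotic shrinking soliton is a round cylinder. In general, however, that soliton is only known to be a quotient of $\R^k\times N$ with $N$ a compact symmetric space. Here $N$ may be reducible, unstable, or have further neutral modes. We therefore do not expand the metric. We measure only the failure of the flow to split, and derive a sharp inequality for its mixed scalar curvature.

We do not know whether Theorem \ref{B} holds without noncollapsing.

As an application of Theorem \ref{A}, we remove noncollapsing from the second theorem of \cite{DZ1}.

\begin{cor}\label{D}
Let $(M^n,g,f)$, $n\ge4$, be a steady soliton with nonnegative curvature operator, positive Ricci curvature and an equilibrium point. If $Rf$ tends to a constant $C_0>\frac{n-2}2$ at infinity, then it is the Bryant soliton.
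\end{cor}

This bound is optimal for even $n$, since $C_0=\frac{n-2}2$ on Cao's K\"ahler soliton \cite{Ca}.

We prove Theorem \ref{A} and Corollary \ref{D} in Section 2. Section 3 contains the inequality for the mixed scalar curvature. Theorems \ref{B} and \ref{C} are proved in Sections 4 and 5.

\section{Proof of Theorem \ref{A}}

Let $\phi_t$ be the flow of $-\nabla f$. Then $g(t)=\phi_t^*g$ is a Ricci flow, and
\begin{equation}\label{id}
\nabla R=-2\Ric(\nabla f),\qquad \partial_tR=\Delta R+2|\Ric|^2=2\Ric(\nabla f,\nabla f).
\end{equation}
We identify the level sets by the flow of $\nabla f/|\nabla f|^2$, so that $\partial_r\bar g=2\Ric/|\nabla f|^2$.

In this section the sectional curvature is nonnegative, so $|\Rm|\le CR\le C$. By \cite{Sh} the injectivity radius of $M$ has a positive lower bound. Thus, for any $x_j\to\infty$, a subsequence of $(M,g,f-f(x_j),x_j)$ converges to a steady soliton. The limit splits off a line by Toponogov's theorem. We also use two facts about a metric on $\Sp^d$.
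\begin{itemize}
\item[(G)] If $d\ge2$, then $\max|\sec|\cdot{\rm diam}^2\ge c(d)>0$ (Gromov \cite{Gr}).
\item[(PT)] If $d\ge3$, $\sec\le1$ and $\Ric\ge\delta>0$, then the injectivity radius is at least $c(d,\delta)>0$. Petrunin and Tuschmann \cite{PT} proved this for all closed simply connected manifolds with finite $\pi_2$.
\end{itemize}

The first lemma is due to Ni \cite{Ni}. We include a proof.

\begin{lem}\label{ni}
A steady soliton of dimension $d\ge3$ with $\sec\ge0$ and $\Ric\ge\epsilon Rg$ is flat.
\end{lem}

\begin{proof}
Otherwise $R>0$ by the strong maximum principle, so $\Ric>0$. The limits at infinity split off a line, so they are flat by the pinching. Thus $R\to0$ at infinity, and a maximum point of $R$ is an equilibrium point by \eqref{id}. Moreover $\partial_rR=-2\Ric(\bn,\bn)\le-2\epsilon R$, so $R\le e^{-2\epsilon f}$. Hence the level sets have bounded diameter as $r\to\infty$, while their curvature tends to zero. This contradicts (G).
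\end{proof}

In the next three lemmas we assume the hypotheses of Theorem \ref{A}.

\begin{lem}\label{decay}
We have $\Ric>0$, $R\to0$ at infinity, and there is an equilibrium point.
\end{lem}

\begin{proof}
If $\Ric$ has a zero eigenvalue, then the universal cover splits off a line, by Hamilton's strong maximum principle applied to the Ricci tensor. If $R$ does not tend to zero, then some limit at infinity is non-flat and splits off a line. In both cases \eqref{two} shows that the other factor contradicts Lemma \ref{ni}. So $\Ric>0$ and $R\to0$, and $R$ attains its maximum at an equilibrium point.
\end{proof}

\begin{lem}\label{upper}
We have $R\le C/f$.
\end{lem}

\begin{proof}
The function $A(r)=\max_{\Sigma_r}R$ is nonincreasing. Suppose that $rA(r)$ is unbounded. Following Hamilton \cite{Ha}, choose $T_j$ with $T_jA(T_j/2)\to\infty$, and let $r_j$ maximize $r(T_j-r)A(r)$ on $[0,T_j]$. Put $A_j=A(r_j)$, and choose $x_j\in\Sigma_{r_j}$ with $R(x_j)=A_j$. Then $r_jA_j\to\infty$, $(T_j-r_j)A_j\to\infty$ and $A_j\to0$.

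Consider the flows $g_j(t)=A_jg(t/A_j)$. Their scalar curvature is $1$ at $(x_j,0)$. It is at most $1+o(1)$ on every two-sided parabolic neighborhood of $(x_j,0)$ of fixed size. By Shi's estimates its time derivative at $(x_j,0)$ tends to zero. So \eqref{id} gives
\begin{equation}\label{small}
\lambda_1(x_j)=o(A_j^2).
\end{equation}

Pull the flows back to a small ball in $T_{x_j}M$ by the exponential map, and pass to a smooth limit. We work in a space-time neighborhood of the origin where the limit has positive scalar curvature. The fields $A_j^{-1/2}\nabla f$ converge to a parallel unit field. So the limit is locally $\R\times N$, with $\Ric_N\ge\epsilon R$. In particular $\lambda_1$ is a simple eigenvalue in this neighborhood. Let $e$ be its unit eigenvector with respect to $g$. The evolution equation of $\Ric$ and $\sec\ge0$ give
$$(\partial_t-\Delta)\lambda_1\ge2(\lambda_2-\lambda_1)|\nabla e|^2.$$
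Thus $Z=\lambda_1/A_j^2\ge0$ satisfies $(\partial_t-\Delta_{g_j})Z\ge cA_j^{-2}|\nabla e|_g^2$ on the rescaled flow. By \eqref{small} and the positivity of the Dirichlet heat kernel,
\begin{equation}\label{parallel}
A_j^{-1}|\nabla e|_g\to0\quad\text{in }L^2_{\rm loc}\text{ for }t<0.
\end{equation}

Let $Y=\nabla f-\langle\nabla f,e\rangle e$. By \eqref{id}, $-2\Ric(Y)$ is the part of $\nabla R$ orthogonal to $e$. Hence $Y/A_j$ converges smoothly to $Y_\infty=-\frac12\Ric_N^{-1}\nabla R$. For $w\perp e$ we have
$$\Ric(v,w)=\langle\nabla f,e\rangle\langle\nabla_ve,w\rangle+\langle\nabla_vY,w\rangle.$$
Dividing by $A_j$ and using \eqref{parallel}, we get $\nabla Y_\infty=\Ric_N$ for $t\le0$. At the origin $\nabla R=0$, so $Y_\infty=0$ and $\nabla^2R=-2\Ric_N^2<0$ on $N$.

It follows that the injectivity radius of $g_j(0)$ at $x_j$ is bounded below. Indeed, otherwise $x_j$ has a second preimage in the ball, and it tends to the origin. Both preimages are critical points of $R$ on the lifted level set. These level sets converge smoothly to $N$, where the critical point is nondegenerate. This is impossible.

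We may therefore take a complete limit $\R\times N$, and $R>0$ at time $0$ by the strong maximum principle. The argument above now gives $\nabla Y_\infty=\Ric_N$ on all of $N$. So the universal cover of $N$ is a non-flat gradient steady soliton, which contradicts Lemma \ref{ni}.
\end{proof}

\begin{lem}\label{lower}
For large $r$ we have $R\ge c/r$ and $\oRic\ge c/r$ on $\Sigma_r$.
\end{lem}

\begin{proof}
By Lemma \ref{upper}, Shi's estimates and \eqref{id}, $\Ric(\bn,\bn)\le Cr^{-2}$. So \eqref{gauss} gives $\partial_r\bar g\le4\oRic+Cr^{-2}\bar g$. Since $\oRic\le C/r$, the integral of $\oRic(\gamma',\gamma')$ along a minimal geodesic of $\Sigma_r$ is at most $Cr^{-1/2}$ \cite[Theorem 17.4]{Ha}. The diameter $D$ of $\Sigma_r$ therefore satisfies $D'\le Cr^{-1/2}+Cr^{-2}D$, and $D\le C\sqrt r$. Now (G) gives $A(r)\ge c/r$.

By \eqref{id}, $|\nabla R|^2\le2R\,\partial_tR$. Integration along a curve gives
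$$R(x,0)\ge R(y,-r)\exp\big(-d_{g(-r)}(x,y)^2/2r\big).$$
For $x\in\Sigma_r$, the point $\phi_{-r}(x)$ lies on some $\Sigma_{r'}$ with $r\le r'\le2r$. Choose $y$ so that $\phi_{-r}(y)$ maximizes $R$ on $\Sigma_{r'}$. We get $R(x)\ge c/r$. Finally, \eqref{gauss} and \eqref{two} give $\oRic\ge\epsilon R-2\Ric(\bn,\bn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{upper} and \ref{lower} and (PT), the injectivity radius of $\Sigma_r$ is at least $c\sqrt r$ for large $r$. The coarea formula gives
$${\rm Vol}\,B\big(x,\sqrt{1+f(x)}\big)\ge c(1+f(x))^{n/2}\quad\text{for all }x\in M.$$
If $|\Rm|(x)\le b^{-2}$, then $b^2\le C(1+f(x))$ by Lemma \ref{lower}. So ${\rm Vol}\,B(x,b)\ge\kappa b^n$ by the Bishop--Gromov inequality.

By \cite[Theorems 1.3 and 1.5]{DZ3}, a noncollapsed steady soliton with linear curvature decay is rotationally symmetric if its curvature operator is nonnegative, or if $n=4$ and $\sec\ge0$. This completes the proof.
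\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Near $\Sigma_r$, the scalar curvature of $r^{-1}g(rt)$ converges to $C_0/(1-t)$ for $t\le0$ as $r\to\infty$. By Shi's estimates its derivatives converge as well. So \eqref{id} gives $|\Ric|^2/R^2\to1/(2C_0)<1/(n-2)$. Since $(R-\lambda_1-\lambda_2)^2\le(n-2)|\Ric|^2$, condition \eqref{two} holds.
\end{proof}

\section{Almost splitting of the ancient flow}

In this section $(M,g,f)$ is as in Theorem \ref{B}, but no pinching is assumed. Put $t=-e^s$ and $g_s=e^{-s}g(-e^s)$, so that larger $s$ means earlier time. All quantities refer to $g_s$, and $o(1)$ refers to $s\to\infty$.

Let $\nu_s$ be the conjugate heat kernel measure based at $(o,0)$, and let $\|\cdot\|$ be the norm of $L^2(\nu_s)$. Let $z_s$ be a minimum point of the reduced distance from $(o,0)$. With Uhlenbeck's trick, the heat operator is $\Box=-D_s-\Delta$. We have $-\frac d{ds}\int v\,d\nu=\int\Box v\,d\nu$ and $\Box\Rm=Q-\Rm$, where
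$$Q_{ijkl}=R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}$$
and $R_{ijij}$ is a sectional curvature. We recall the following facts.
\begin{itemize}
\item[(K1)] For $g(t)$, the scalar curvature is nondecreasing in $t$ and $|\nabla^j\Rm|\le C_jR^{1+j/2}$. Pointed rescalings by $R$ subconverge smoothly. See \cite[\S11]{Pe}, \cite[Theorem 3.3]{DZ2}, \cite[Appendix A]{CMZ2}.
\item[(K2)] Along any $s_j\to\infty$, the flows pointed at $z_{s_j}$, together with their measures, subconverge smoothly on compact time intervals. The limit is a non-flat shrinking soliton with its canonical probability measure \cite{Pe,Zh,CMZ1}. It is a finite quotient of $\R^k\times N^m$, where $N$ is a compact simply connected symmetric space with $\Ric=\frac12g$. The measure is proportional to $e^{-|z|^2/4}$, $z\in\R^k$. See \cite{MW,BW} and \cite[Section 2]{DZ1}.
\item[(K3)] We have $\nu_s(M\setminus B_s(z_s,b))\le Ce^{-b^2/C}$ \cite{HN,Zh}. The density of $\nu_s$ is at least $C^{-1}e^{-Cd_s(z_s,\cdot)^2}$ \cite[\S7, \S9]{Pe}.
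\item[(K4)] We have $\|v-\int v\,d\nu\|^2\le2\|\nabla v\|^2$. If $v$ is bounded and $\Box v=0$, then $\|v\|_{L^p(\nu_s)}\le\|v\|_{L^q(\nu_{s'})}$ for $1<q\le p$ and $e^{s'-s}\ge\frac{p-1}{q-1}$. Both statements follow from the Hein--Naber logarithmic Sobolev inequality \cite{HN}, \cite[Proposition 2.1]{CMZ1}; see \cite[Theorem 12.1]{Ba}.
\end{itemize}

Since $M$ is noncompact, $k\ge1$. Let $\mathcal O$ be the $O(n)$-orbit of the curvature tensor of $\R^k\times N$, and let $\psi={\rm dist}(\Rm,\mathcal O)$. There are only finitely many possible orbits, and $\int\min(1,\psi)\,d\nu_s$ is continuous in $s$. So $\mathcal O$ does not depend on the sequence in (K2).

For a subspace $V$ with orthonormal basis $e_\alpha$, put $\rho^V_{pq}=\sum_\alpha R_{\alpha p\alpha q}$. For an orthogonal splitting $\cV=(V_0,\dots,V_q)$, write $\rho^i=\rho^{V_i}$ and let $P_i$ be the projections. The \emph{mixed scalar curvature} of $\cV$ is
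$$\Phi(\Rm,\cV)=\sum_{i<j}K(V_i,V_j),\qquad K(V_i,V_j)=\tr(\rho^i|_{V_j}).$$
The splitting is critical for $\Phi(\Rm,\cdot)$ if and only if $\rho^i=\rho^j$ on $V_i\times V_j$ for all $i\ne j$. Let $\cV$ be a smooth field of critical splittings. Differentiating this condition, we obtain
\begin{equation}\label{chain}
\Box\Phi=\Phi(\Box\Rm,\cV)+\sum_p\partial_\cV^2\Phi(\nabla_p\cV,\nabla_p\cV).
\end{equation}
For any splitting $H\oplus V$, with indices $a,b$ in $H$ and $\alpha,\beta$ in $V$, we have
\begin{equation}\label{alg}
\sum Q_{a\alpha a\alpha}=2\langle\rho^H,\rho^V\rangle+2\sum R_{a\alpha b\beta}^2-2\sum R_{ab\alpha\beta}^2.
\end{equation}
To see this, expand $\sum(R_{a\alpha pq}^2-2R_{ap\alpha q}R_{aq\alpha p})$ and use the first Bianchi identity. The terms with three indices in the same summand cancel.

A tensor in $\mathcal O$ has a de Rham splitting, where $V_0$ is the flat factor and $V_1,\dots,V_q$ are the irreducible factors of $N$. Since $\Ric_N=\frac12g$, this splitting is a minimum of $\Phi$, with Hessian
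\begin{equation}\label{hess}
\partial^2_\cV\Phi(\dot\cV,\dot\cV)=\tfrac12\sum_{i\ge1}|\dot P_i|^2.
\end{equation}
The Hessian is nondegenerate. So for small $\eta_0>0$ the implicit function theorem gives a critical splitting on $\mathcal G=\{\psi\le2\eta_0\}$. It depends smoothly and equivariantly on $\Rm$, and it is unique up to the numbering of $V_1,\dots,V_q$.

From now on we use this splitting, with $a,b$ in $V_0$ and $\alpha,\beta,\gamma,\delta$ in $V_0^\perp$. Let $R^\parallel=\bigoplus_{i\ge1}\Rm|_{V_i}$. The failure to split is measured by
$$E=\Rm-R^\parallel,\qquad\Gamma=2^{-1/2}(\nabla P_1,\dots,\nabla P_q),\qquad U=(E,\nabla E,\Gamma).$$
We also use the following notation.
\begin{itemize}
\item $E_0=\Rm|_{V_0}$ and $S=(R_{a\alpha b\beta})$. We denote by $S^\circ$ the part of $S$ which is symmetric and block diagonal in $\alpha,\beta$.
\item $\rho=\bigoplus_{i\ge1}\rho^i|_{V_i}$ and $T=\bigoplus_{i\ge1}\rho^0|_{V_i}$.
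\item $\mu_0=\tr T$, $\mu_1=\sum_{1\le i<j}K(V_i,V_j)$ and $\mu=\mu_0+\mu_1=\Phi$.
\end{itemize}
Primes on $\nabla$ and $\Box$ denote the space-time connection projected to the $V_i$. For $2$-tensors on $V_0^\perp$, possibly with further indices in $V_0$, put
$$(\mathring R\xi)_{\alpha\beta}=R^\parallel_{\alpha\gamma\beta\delta}\xi_{\gamma\delta},\qquad\cL=\Box'+1-2\mathring R.$$

\begin{lem}\label{evol}
On $\mathcal G$ the following hold.
\begin{itemize}
\item[(i)] $\Box U=A_1*U+A_2*\nabla U$, where $A_1$, $A_2$ and their derivatives are bounded.
\item[(ii)] $\cL\rho$, $\cL S$, $\cL T$ and $\Box'E_0+E_0$ are $O(|U|^2)$.
\item[(iii)] Where $\psi=o(1)$, we have
$$\tr\cL T+\Box\mu_1\ge\tfrac12\mu_1+|\Gamma|^2+2|S|^2-C|U|\,|S-S^\circ|-o(1)|U|^2.$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\Theta$ be $E$ or $P_i$, regarded as a function of $\Rm$. Then
$$\Box\Theta=d\Theta(Q-\Rm)-\sum_pd^2\Theta(\nabla_p\Rm,\nabla_p\Rm).$$
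Near $R^\parallel$, $\Theta$ is constant on the linear space of tensors which are direct sums of tensors on $V_1,\dots,V_q$. This space is preserved by $Q$. So the right side vanishes if $\Rm$ and $\nabla\Rm$ are replaced by $R^\parallel$ and $\nabla'R^\parallel$. The differences are linear in $U$. Hence $\Box\Theta$ is linear in $U$, with smooth coefficients that are bounded by (K1). Now differentiate, using $\Box\nabla=\nabla\Box+\Rm*\nabla-\frac12\nabla$.

(ii) Let $B$ be a block of $\Rm$ of type $(iiii)$, $(0i0j)$ or $(0000)$, with $i,j\ge1$. Then $\Box'B$ is the corresponding block of $Q-\Rm$, plus error terms of three kinds:
$$\Gamma*\Gamma*\Rm,\qquad\Box P_l*\Rm,\qquad\Gamma*\nabla\Rm.$$
The last two involve only blocks which differ from $B$ in exactly one slot. None of these has type $(llll)$ with $l\ge1$, so they are $O(|U|)$. Thus all errors are $O(|U|^2)$. Up to $O(|E|^2)$, the three blocks of $Q$ are $Q(\Rm|_{V_i})$, $2\mathring RS$ and $0$. Taking traces gives the equations for $\rho$ and $T$.

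(iii) Apply \eqref{alg} to each $V_i$ and its complement, and take half of the sum. This gives $\Phi(Q,\cV)=\sum_{i\ne j}\langle\rho^i,\rho^j\rangle+I$, where $I$ collects the sums of squares. Put $X=|S-S^\circ|+\sqrt{\mu\mu_1}$.

Since $\Rm\ge0$, we have $R_{pqrs}^2\le R_{pqpq}R_{rsrs}$. So each component in $I$ which is not determined by $S$ is $O(\sqrt{\mu\mu_1})$. As $R_{ab\alpha\beta}=S_{a\alpha b\beta}-S_{a\beta b\alpha}$, we get $I=2|S|^2+O(X^2)$.

In $\sum_{i\ne j}\langle\rho^i,\rho^j\rangle$, every term coming from a diagonal block is nonnegative. Keep only those with a factor $\rho^l|_{V_l}=(\frac12+o(1))g$, $l\ge1$. They add up to $2\langle\rho,T\rangle+(2+o(1))\mu_1$. On an off-diagonal block $V_h\times V_l$, the term with $\{i,j\}=\{h,l\}$ is a square, because the splitting is critical. Every other term has a factor $\rho^i|_{V_h\times V_l}$ with $i\notin\{h,l\}$. This factor is $O(X)$, and the other one is $O(|U|)$. Hence \eqref{chain} and \eqref{hess} give
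$$\Box\mu+\mu\ge2\langle\rho,T\rangle+(2-o(1))\mu_1+2|S|^2+(1-o(1))|\Gamma|^2-C|U|X.$$
Finally, $\tr\cL T=\Box\mu_0+\mu_0-2\langle\rho,T\rangle$ and $C|U|\sqrt{\mu\mu_1}\le\frac14\mu_1+C\mu|U|^2$.
\end{proof}

Define
$$\delta_0(s)^2=\int_{\mathcal G_s}|U|^2d\nu_s,\qquad\delta(s)^2=\int_s^\infty e^{s-s'}\delta_0(s')^2ds',\qquad\ell(s)=\sqrt{\log(1/\delta(s))}.$$
By (K2), $\delta\to0$. Also $\delta>0$, because $\Ric>0$ and $k\ge1$. Note that $(\delta^2)'=\delta^2-\delta_0^2$.

The next lemma is an extension step in the spirit of \cite{CM,BL}. Here $\delta$ measures only the failure to split, and not the distance to the model.

\begin{lem}\label{radius}
For every $A>0$, we have $\psi=o(1)$ uniformly on $B_s(z_s,A\ell(s))$.
\end{lem}

\begin{proof}
Fix $L$, and choose $s'\in[s+L,s+L+1]$ with $\delta_0(s')\le C_L\delta(s)$. Write $\delta=\delta(s)$, $\ell=\ell(s)$, $z=z_{s'}$ and $\theta=\delta^{1/(2n+6)}$.

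We first work at time $s'$. Suppose that $\psi(x)\le\eta_0$ and $d(z,x)\le c_0\ell$. A ball of definite size about $x$ lies in $\mathcal G$, and $|U|$ is uniformly Lipschitz there. By (K3),
$$|U|(x)^{n+2}\le Ce^{Cc_0^2\ell^2}\delta_0(s')^2.$$
So there is $c_0>0$, independent of $L$, such that $|U|(x)\le\theta^2$ for large $s$.

Let $b\le c_0\ell$ be maximal with $\psi\le\eta_0$ on $\overline{B(z,b)}$. Let $y$ maximize $\psi-\theta d(z,\cdot)$ on this ball, and let $\gamma$ be a minimal geodesic from $z$ to $y$. Suppose that $d(z,y)>10\sqrt n$. Then $|P_0\gamma'|\ge\frac12$ at $y$. Otherwise, as $\nabla P_0=O(\theta^2)$ and $\eta_0$ is small, $\Ric(\gamma',\gamma')\ge\frac14$ on the last segment of length $10\sqrt n$, which contradicts minimality.

Now move $y$ with unit speed in the direction $-P_0\gamma'$. The distance to $z$ decreases at rate at least $\frac12$. By the second Bianchi identity $|\nabla_a\Rm|\le C|U|$, so $\psi$ changes at rate at most $C\theta^2$. This contradicts the choice of $y$. Hence $d(z,y)\le10\sqrt n$, and (K2) gives $\psi\le o(1)+\theta c_0\ell=o(1)$ on the ball. In particular $b=c_0\ell$.

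Let $B'=B_{s'}(z,c_0\ell/2)$. Any limit of $g_{s'}$ pointed in $\overline{B'}$ has $U=0$ and $\psi=0$. So it is locally a product of a flat factor and Einstein factors, and its Ricci flow keeps $\psi=0$. By (K1), $|\partial_tR|\le CR^2$, so the convergence extends forward for a definite time. By uniqueness of complete Ricci flows with bounded curvature, and iteration, $\psi=o(1)$ on $\overline{B'}\times[s,s']$.

Perelman's distance estimate \cite[Lemma 8.3]{Pe} then gives $d_s(z,x)\ge e^{L/2}(c_0\ell/2-C)$ for $x\in\partial B'$. Also $d_s(z,z_s)\le C_L$ by (K2) and (K3). So $B'\supset B_s(z_s,A\ell)$ for large $s$, provided $c_0e^{L/2}>4A$.
\end{proof}

\begin{lem}\label{cutoff}
There are a connected open set $\cW\subset\mathcal G$ of space-time, and a function $0\le\chi\le1$ supported in $\cW$ with bounded derivatives, such that the following hold for large $s$.
\begin{itemize}
\item[(i)] The slices $\cW_s$ are bounded, $\psi=o(1)$ on $\cW_s$, and $\chi=1$ on an open set whose complement has $\nu_s$-measure at most $C\delta^{12}$.
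\item[(ii)] $\|U\|_{L^4(\mathcal G_s,\nu_s)}\le C\delta$. For fixed $j$ and $b$, $|\nabla^jU|\le C_{j,b}\delta$ on $B_s(z_s,b)$.
\item[(iii)] Each loop in $\cW$ is homotopic in $\cW$ to a loop in $B_s(z_s,C)\times\{s\}$ for all sufficiently large $s$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a large $A$ and put $B_s=B_s(z_s,A\ell(s))$. By Lemma \ref{radius}, (K1) and the distance estimate,
\begin{equation}\label{contract}
d_{s+\sigma}(z_{s+\sigma},x)\le e^{-\sigma/2}d_s(z_s,x)+C\quad\text{for }x\in B_s,\ 0\le\sigma\le3.
\end{equation}
Also $\ell(s+\sigma)^2\ge\ell(s)^2-\sigma/2$. Therefore $B_s\subset B_{s+1}$, and $\psi=o(1)$ on $B_s\times[s,s+3]$ by Lemma \ref{radius}.

Choose a time-independent cutoff $\chi_s$ with bounded derivatives, supported in $B_s$ and equal to $1$ on $B_s(z_s,A\ell-1)$. The metric $g(t)$ is nonincreasing in $t$. So, if $A$ is large, (K3) shows that the complement of the latter ball has $\nu_{s'}$-measure at most $\delta(s)^{12}$ for $s'\in[s,s+3]$.

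By Lemma \ref{evol}(i) and Kato's inequality, $\Box|U|^{3/2}\le C|U|^{3/2}$ weakly. So $v=\chi_s|U|^{3/2}$ satisfies $\Box v\le Cv+C1_{\{\chi_s\ne1\}}$. Choose $s'\in[s+2,s+3]$ with $\delta_0(s')\le C\delta(s)$. Duhamel's formula and (K4) give
$$\|v\|_{L^{8/3}(\nu_s)}\le C\|v\|_{L^{4/3}(\nu_{s'})}+C\delta(s)^{9/2}\le C\delta(s)^{3/2}.$$
This proves the $L^4$ bound. The local bounds follow from Lemma \ref{evol}(i) and interior parabolic estimates. In particular $\delta_0\le C\delta$, so $|(\log\delta)'|\le C$.

Finally let $\cW=\bigcup_jB_j\times(j,j+2)$, the union over large integers $j$. Glue the $\chi_j$ by a partition of unity in $s$ to obtain $\chi$. Then (i) holds, and (iii) follows by iterating \eqref{contract}.
\end{proof}

Lemmas \ref{evol}(ii) and \ref{cutoff} show that
\begin{equation}\label{force}
\|\cL(\chi\rho)\|+\|\cL(\chi S)\|+\|\cL(\chi T)\|+\|(\Box'+1)(\chi E_0)\|\le C\delta^2.
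\end{equation}
The terms containing derivatives of $\chi$ contribute only $O(\delta^6)$. Let $(\cdot,\cdot)$ be the inner product of $L^2(\nu_s)$, and put $\cQ(\xi,\zeta)=(\nabla'\xi,\nabla'\zeta)+(\xi-2\mathring R\xi,\zeta)$. For tensors supported in $\cW$,
\begin{equation}\label{energy}
-\tfrac d{ds}(\xi,\zeta)=(\cL\xi,\zeta)+(\xi,\cL\zeta)-2\cQ(\xi,\zeta).
\end{equation}
On $N$, the operator $1-2\mathring R$ is the Weitzenb\"ock term of the Lichnerowicz Laplacian. It is nonnegative because $\Rm\ge0$. Hence
\begin{equation}\label{weitz}
\cQ(\xi,\xi)\ge\|\nabla'\xi\|^2-o(1)\|\xi\|^2.
\end{equation}

We call a function $X(s)$ \emph{negligible} if, for every $\eta>0$ and all sufficiently large $s$,
$$\limsup_{s_1\to\infty}\int_s^{s_1}(|X|-\eta\delta^2)\le0.$$
Sums of negligible functions are negligible. If $X$ is negligible, so is $\delta\sqrt{|X|}$.

\begin{lem}\label{negl}
The functions
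$$\cN=\|\nabla'(\chi S)\|^2+\|\chi E_0\|^2,\qquad\|\chi(S-S^\circ)\|^2,\qquad\big(2\|\chi S\|^2-\|\chi\Gamma\|^2\big)_+$$
are negligible. Moreover, for large $s$,
\begin{equation}\label{control}
\limsup_{s_1\to\infty}\int_s^{s_1}\big(\delta^2-C\|\chi\Gamma\|^2\big)\le0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{force}--\eqref{weitz}, and the same computation for $E_0$,
$$-\tfrac12\tfrac d{ds}\big(\|\chi S\|^2+\|\chi E_0\|^2\big)\le-\cN+o(\delta^2).$$
Integrating over $[s,s_1]$, we see that $\cN$ is negligible.

Consider any sequence $s_j\to\infty$ along which $\cN/\delta^2\to0$. By Lemma \ref{cutoff}(ii), a subsequence of $U/\delta$ converges locally smoothly, and its $L^2$ norms converge as well. Lift the limit to $\R^k\times N$ and denote its components by the same letters. Then $E_0=0$ and $S$ is parallel. We claim that
\begin{equation}\label{limit}
S=S^\circ,\qquad2\|S\|^2\le\|\Gamma\|^2,\qquad\text{and } U=0\text{ if }\Gamma=0.
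\end{equation}

A parallel $2$-tensor on $N$ is block diagonal. So for the first assertion it suffices to show that the parallel $2$-forms $R_{ab\alpha\beta}$, with $a,b$ fixed, vanish. Pull back the bundle $(V_0,\nabla')$ at time $s_j$ to $\{0\}\times N$. Its curvature is given by the components $R_{pqab}$ up to $O(\delta^2)$, so it is $O(\delta)$. As $N$ is compact and simply connected, the holonomy along loops of bounded length is the identity up to $O(\delta)$. Patching radial gauges, we find an orthonormal frame whose connection form $\omega$ is $O(\delta)$. In this frame the curvature is $d\omega+O(\delta^2)$. So the limiting forms are $L^2(N)$-orthogonal to all parallel forms, and they vanish.

For the second assertion, write $\Gamma_{pa\alpha}$ for the limit of $(\nabla_pP_0)_{a\alpha}/\delta$. Then $\sum\Gamma_{pa\alpha}^2\le|\Gamma|^2$. The Ricci identity for $P_0$ gives, up to an overall sign,
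$$S_{b\beta a\alpha}=\nabla_b\Gamma_{\beta a\alpha}-\nabla_\beta\Gamma_{ba\alpha}.$$
Multiply by $S_{b\beta a\alpha}$ and integrate by parts. Since $\int z_bz_c\,d\nu=2\delta_{bc}$, we get
$$\|S\|^2=\Big|\int\tfrac12z_bS_{b\beta a\alpha}\Gamma_{\beta a\alpha}\,d\nu\Big|\le2^{-1/2}\|S\|\,\|\Gamma\|.$$

If $\Gamma=0$, the Ricci identities for the $P_i$ and the first Bianchi identity show that all blocks of $E$ other than $E_0$ vanish. This proves \eqref{limit}.

All the quantities in the lemma are $O(\delta^2)$. So, arguing by contradiction, we deduce from \eqref{limit} that for every $\eta>0$ and large $s$,
\begin{align*}
\|\chi(S-S^\circ)\|^2+\big(2\|\chi S\|^2-\|\chi\Gamma\|^2\big)_+&\le\eta\delta^2+C_\eta\cN,\\
\delta_0^2&\le\tfrac12\delta^2+C(\|\chi\Gamma\|^2+\cN).
\end{align*}
The first line shows that the remaining two functions are negligible. The second line gives \eqref{control}, because $\int_s^{s_1}\delta^2\le\int_s^{s_1}\delta_0^2+\delta(s_1)^2$.
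\end{proof}

We can now prove the main estimate of this section.

\begin{prop}\label{main}
There is a function $a(s)=(1+o(1))\int\chi^2\mu\,d\nu_s$ with the following property. For each $\eta\in(0,1)$ there is $c_\eta>0$ such that, for large $s$,
$$a(s)\ge\int_s^\infty\Big(\tfrac12\int\chi^2\mu_1\,d\nu+(4-\eta)\|\chi S\|^2+c_\eta\delta^2\Big)ds'.$$
\end{prop}

\begin{proof}
The fundamental group of $\cW$ permutes $V_1,\dots,V_q$. Let $W$ be the sum of the $V_i$ in one orbit. It is a well defined bundle over $\cW$. Let $\tilde T$ and $\tilde\rho$ be the restrictions of $\chi T$ and $\chi\rho$ to $W$. Put
$$a_W=(\tilde T,\tilde\rho)/\|\tilde\rho\|^2,\qquad\xi=\tilde T-a_W\tilde\rho.$$
Since $\rho=(\frac12+o(1))g$ on $V_0^\perp$ and $T\ge0$, we have
$$\|\tilde\rho\|^2\to\tfrac14\dim W,\qquad\tfrac12(\dim W)\,a_W=(1+o(1))\int\chi^2\tr_WT\,d\nu.$$

We claim that $\|\xi\|\le C\|\nabla'\xi\|$ for large $s$. Otherwise $\xi/\|\xi\|$ subconverges to a parallel, symmetric, block diagonal tensor on a limit soliton. By the Poincar\'e inequality in (K4), $|\xi|/\|\xi\|\to1$ in $L^2$. So the limit has norm one and is orthogonal to $g|_W$. By Lemma \ref{cutoff}(iii), the holonomy group of the limit permutes the irreducible factors in $W$ transitively. Hence the tensor is a multiple of $g|_W$, a contradiction.

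Now $\cL\xi=\cL\tilde T-a_W\cL\tilde\rho+a_W'\tilde\rho$ and $(\xi,\tilde\rho)=0$. By \eqref{force}--\eqref{weitz} and the claim,
$$-\tfrac d{ds}\|\xi\|\le C\delta^2-c\|\xi\|_{H^1}.$$
Therefore $\int_s^{s_1}\|\xi\|_{H^1}\le C\int_s^{s_1}\delta^2+C\|\xi(s_1)\|$, and any function of the form $o(1)\|\xi\|_{H^1}$ is negligible.

By (K2), $\|\nabla'\tilde\rho\|\to0$ and $\|\tilde\rho-2\mathring R\tilde\rho\|\to0$. So $\cQ(\xi,\tilde\rho)$ is negligible. Applying \eqref{energy} to $(\xi,\tilde\rho)=0$, we obtain
$$-a_W'\|\tilde\rho\|^2=(\cL\tilde T,\tilde\rho)-a_W(\cL\tilde\rho,\tilde\rho)+(\xi,\cL\tilde\rho)-2\cQ(\xi,\tilde\rho).$$
The two middle terms are $O(\delta^3)$, and the first is $\frac12\int\chi^2\tr_W\cL T\,d\nu+o(\delta^2)$. Define
$$a=\sum_W\tfrac12(\dim W)\,a_W+\int\chi^2\mu_1\,d\nu.$$
Up to a negligible function, $-a'$ equals $\int\chi^2(\tr\cL T+\Box\mu_1)\,d\nu$. By Lemmas \ref{evol}(iii) and \ref{negl},
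$$-a'\ge\tfrac12\int\chi^2\mu_1\,d\nu+(4-\eta)\|\chi S\|^2+\tfrac\eta2\|\chi\Gamma\|^2-X$$
with $X$ negligible. Integrate over $[s,s_1]$, use \eqref{control} to absorb $X$, and let $s_1\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{B}}

We keep the notation of Section 3, and write $f$ also for $f\circ\phi_t$. On $\cW_s$ the scalar curvature of $g(t)$ is $O(e^{-s})$. So $f\to\infty$ and $|\nabla f|_{g(t)}\to1$ there. By \eqref{id} and (K1), the unscaled metric satisfies
\begin{equation}\label{normal}
\Ric(\bn,\bn)\le CR^2\quad\text{on }\{f\ge1\}.
\end{equation}

\begin{lem}\label{one}
If $k=1$, then $(M,g,f)$ is the Bryant soliton.
\end{lem}

\begin{proof}
Let $r(s)$ be the median of $f$ with respect to $\nu_s$. It is continuous in $s$ and tends to infinity. By (K3), $\Sigma_{r(s)}$ meets $B_s(z_s,C)$. Along any sequence as in (K2), the functions $e^{-s/2}(f-r(s))$ subconverge to a function with parallel unit gradient. So the limit is $\R\times\Sigma_\infty$, and $\Sigma_{r(s)}$ converges to $\Sigma_\infty$ near $z_s$.

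If $k=1$, then $\Sigma_\infty$ is compact and Einstein. As the level sets are connected, the whole of $\Sigma_{r(s)}$ converges to it. Hence $\epsilon(r)\to\frac1{n-1}$, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose $c>\frac12$ with $\epsilon(r)\ge c/\log r$ for large $r$. By Lemma \ref{one} it suffices to exclude $k\ge2$. Suppose that $k\ge2$, and put
$$\beta=\frac4{m(k-1)},\qquad x(s)=\int\chi^2(\lambda_1+\dots+\lambda_k)\,d\nu_s.$$

Since $(\partial_t-\Delta)f=-1$ along $g(t)$, we have $\int f\,d\nu_s=e^s$. So $f\le se^s$ outside a set of measure at most $1/s$. On $\cW$ we have $R=\frac m2+o(1)$, and $\lambda_2\ge(1-o(1))\epsilon(f)R$ by \eqref{gauss}. Therefore
\begin{equation}\label{xlow}
x(s)\ge(1-o(1))(k-1)\frac m2\cdot\frac cs=(1-o(1))\frac{2c}{\beta s}.
\end{equation}
As $x\le C\delta$, it follows that $e^{-s}=o(\delta)$.

Consider the symmetric form $H_{ab}=\sum_\alpha R_{a\alpha b\alpha}$ on $V_0$. It has trace $\mu_0$, and $0\le H\le\Ric|_{V_0}$. By \eqref{normal}, $\lambda_1\le Ce^{-s}$ on $\cW$. The off-diagonal block of $\Ric$ is $O(|U|)$, and $\Ric\ge\frac14$ on $V_0^\perp$. So the least eigenvalue of $H$ is at most $C(e^{-s}+|U|^2)$. By the Cauchy--Schwarz inequality,
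$$m(k-1)|S|^2\ge(k-1)|H|^2\ge\mu_0^2-C|U|(e^{-s}+|U|^2).$$
Integrating, we get
\begin{equation}\label{Slow}
4\|\chi S\|^2\ge\beta\Big(\int\chi^2\mu_0\,d\nu\Big)^2-o(\delta^2).
\end{equation}

Let $b=\max(a,x)$, with $a$ as in Proposition \ref{main}. We have $\lambda_1+\dots+\lambda_k\le\tr(\Ric|_{V_0})\le\mu_0+C|E_0|$. So for each $\eta>0$ and large $s$,
$$b^2\le(1+\eta)\Big(\int\chi^2\mu_0\,d\nu\Big)^2+o(1)\int\chi^2\mu_1\,d\nu+C_\eta\cN.$$
Combine this with \eqref{Slow}, Lemma \ref{negl} and Proposition \ref{main}. For every $\beta'\in(0,\beta)$ and large $s$, we obtain
$$a(s)\ge\beta'J(s),\qquad\text{where }J(s)=\int_s^\infty b^2.$$
Thus $-J'=b^2\ge a^2\ge\beta'^2J^2$, that is, $(1/J)'\ge\beta'^2$. Hence $\limsup sJ(s)\le\beta^{-2}$. On the other hand, \eqref{xlow} gives $\liminf sJ(s)\ge4c^2\beta^{-2}$. This contradicts $c>\frac12$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $(M,g,f)$ be one of the solitons in Theorem \ref{C}. Its asymptotic soliton is $\R^2\times\Sp^{n-2}$. Indeed, $k\ge2$ by Lemma \ref{one}, so the manifold $\Sigma_\infty$ in the proof of that lemma is a noncompact quotient of $\R^{k-1}\times N$. Since $\nu_s$ is $O(n-1)$-invariant, (K3) shows that the orbit of $z_s$ has bounded diameter. So $\Sigma_\infty$ is rotationally symmetric. It is not contractible, hence it is $\R\times\Sp^{n-2}$.

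We return to the unscaled metric, with $m=n-2$. Away from the axis, $g=g_B+F^2g_{\Sp^m}$ with $\dim B=2$, and $\bar g=dz^2+F^2g_{\Sp^m}$ on $\Sigma_r$. The function $F$ is concave in $z$. We use the following results of Xiao \cite[Theorems 1.2, 1.3 and Section 4]{Xi}. For $n=4$ see also \cite{MMS,HHS}.
\begin{itemize}
\item[(X1)] $R\le C\log f/f$ for large $f$.
\item[(X2)] Every limit at infinity, rescaled by $R$, is equivariantly $\R^2\times\Sp^m$ or the product of a line and the $(n-1)$-dimensional Bryant soliton.
\item[(X3)] Measure $z$ from a suitable integral curve of $\nabla f$, along which the limit is $\R^2\times\Sp^m$. Then, uniformly for bounded $z/\sqrt r$,
$$\varphi:=f-\frac{F^2}{2(m-1)}=\frac{z^2-2r+o(r)}{4\log r}.$$
\end{itemize}
We must prove a lower bound for the pinching on the whole level set. Put
$$y=|\nabla F|^2,\qquad\kappa_0=\frac{1-y}{F^2},\qquad p=-\frac{\Delta_BF}F>0,\qquad u=pF^2,$$
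and let $K_B$ be the curvature of $B$. The Ricci curvature tangent to the orbits is $(m-1)\kappa_0+p=\langle\nabla f,\nabla F\rangle/F$. With $\Box=-\Delta-\nabla f\cdot\nabla$, this gives
\begin{equation}\label{F}
\Box F^2=-2(m-1)-4y,\qquad\Box\varphi=\frac{2y}{m-1}.
\end{equation}
By \eqref{normal} and the Gauss equation, $K_B=O(R^2)$ and $p=-F_{zz}/F+O(R^2)$.

\begin{lem}\label{barrier}
On $\Sigma_r\cap\{y\le\frac12\}$ we have $u\ge\frac{m-1-o(1)}{2\log r}$. Where $z/\sqrt r$ is bounded, $u=\frac{m-1+o(1)}{2\log r}$.
\end{lem}

\begin{proof}
Suppose first that $z/\sqrt r$ is bounded. By (X3) and concavity, $F_z=O(1/\log r)$. The normal derivative of $F$ is $O(r^{-1/2})$, so $y=O(\log^{-2}r)$. Apply interior parabolic estimates to the second equation in \eqref{F} on the rescaled flow. They show that the expansion (X3) may be differentiated twice in $z$. Since $u=F_z^2-\frac12(F^2)_{zz}+O(1/r)$, the second assertion follows.

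The splitting of $TM$ into $TB$ and the tangent spaces of the orbits is critical, and its mixed scalar curvature is $mp$. Let $p_1,p_2\ge0$ be the mixed sectional curvatures in the direction of $\nabla F$ and in the orthogonal direction of $B$. Then $p=p_1+p_2$, and \eqref{chain} and \eqref{alg} give
$$\Box p=2\big((m-1)\kappa_0+K_B\big)p+\frac{2|\nabla_B^2F|^2}{F^2}+\frac{2y}{F^2}\big((m-1)(\kappa_0-p_1)+K_B-p_2\big).$$
Let $\mathcal D=\Box+4\nabla\log F\cdot\nabla$. Using \eqref{F} and $\langle\nabla f,\nabla F\rangle\ge0$, we obtain
\begin{equation}\label{Du}
F^2\mathcal Du\ge u^2+2(m-1)y(1-y-2u),\qquad\mathcal D\varphi\ge-2y.
\end{equation}

Fix a large $L$, and let $\tau\to\infty$. On the compact set $\Omega=\{f\le\tau,\ y\le\frac12\}$, which does not meet the axis, consider
$$w=u+\frac{\theta\varphi}\Lambda,\qquad\theta=\Big(1-\frac1L\Big)\frac{m-1}{2\log\tau},\qquad\Lambda=\frac{L\tau}{\log\tau}.$$
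By (X3) and concavity, $\varphi\ge-\Lambda/L$ and $\theta F^2/\Lambda\le C/L$ on $\Omega$.

We check that $w\ge\theta(1-1/L)$ on $\partial\Omega$. On $\Sigma_\tau$ we have $u\ge\theta$ if $|z|\le3\sqrt{L\tau}$, and $\varphi\ge\Lambda$ otherwise. For the rest of the boundary, note that $y=0$ on the cylinder and $p>0$ on the Bryant soliton. So (X2) gives
\begin{equation}\label{tip}
p\ge cR\quad\text{on }\{y\ge\tfrac12\}.
\end{equation}
As $R\ge\kappa_0$, we get $u\ge c/2$ where $y=\frac12$, and this is larger than $\theta$ for large $\tau$.

Suppose that the minimum of $w$ is less than $\theta(1-1/L)$. It is attained at an interior point, where $u\le\theta\le\frac18$. There \eqref{Du} gives
$$F^2\mathcal Dw\ge u^2+\tfrac12y-Cy/L>0,$$
which is impossible at a minimum. Hence $u\ge\theta(1-1/L-f/\Lambda)$ on $\Omega$. Take $\tau=r\log^2r$, let $r\to\infty$, and then let $L\to\infty$.
\end{proof}

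\begin{proof}[Proof of Theorem \ref{C}]
We have $R=2K_B+2mp+m(m-1)\kappa_0$. By the Gauss equation, the eigenvalue of $\oRic$ tangent to the orbits is at least $R/(2m)-CR^2$. The remaining eigenvalue is $-mF_{zz}/F=mp+O(R^2)$. By (X1), $R=o(1/\log r)$. Therefore
$$\frac{\oRic(\partial_z,\partial_z)}R=\frac{mp}R+o\Big(\frac1{\log r}\Big).$$
Where $y\ge\frac12$, this is bounded below by a positive constant, by \eqref{tip}. Where $y\le\frac12$,
$$\frac{mp}R=(1+o(1))\frac u{2u+(m-1)(1-y)}\ge\frac{1-o(1)}{2\log r}$$
by Lemma \ref{barrier}. At $z=0$ we have $y\to0$, and equality holds up to a factor $1+o(1)$. Hence $\epsilon(r)\log r\to\frac12$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABDS} S. Angenent, S. Brendle, P. Daskalopoulos and N. \v Se\v sum, \textit{Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow}, Comm. Pure Appl. Math. 75 (2022).
\bibitem{Ba} R. Bamler, \textit{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
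\bibitem{BL} R. Bamler and Y. Lai, \textit{Cylindrical Ricci flows and the PDE-ODI principle}, arXiv:2611.29246.
\bibitem{BW} C. B\"ohm and B. Wilking, \textit{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).
\bibitem{BoL} T. Bourni and M. Langford, \textit{Type-II singularities of two-convex immersed mean curvature flow}, Geom. Flows 2 (2017).
\bibitem{Br1} S. Brendle, \textit{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013).
\bibitem{Br2} S. Brendle, \textit{Rotational symmetry of Ricci solitons in higher dimensions}, J. Differential Geom. 97 (2014).
\bibitem{Ca} H.-D. Cao, \textit{Existence of gradient K\"ahler-Ricci solitons}, in Elliptic and Parabolic Methods in Geometry, A K Peters, 1996.
\bibitem{CL} P.-Y. Chan and Y. Lai, \textit{Uniqueness of the Bryant soliton via the positive mass theorem}, arXiv:2611.31081.
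\bibitem{CMZ1} P.-Y. Chan, Z. Ma and Y. Zhang, \textit{Ancient Ricci flows with asymptotic solitons}, arXiv:2106.06904.
\bibitem{CMZ2} P.-Y. Chan, Z. Ma and Y. Zhang, \textit{Dimension reduction for positively curved steady solitons}, arXiv:2310.14020.
\bibitem{Ch} H. Chi, \textit{Non-shrinking Ricci solitons of cohomogeneity one from the quaternionic Hopf fibration}, arXiv:2411.00581.
\bibitem{CM} T. Colding and W. Minicozzi, \textit{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.
\bibitem{De} Y. Deng, \textit{Classification of four-dimensional $\kappa$-noncollapsed steady gradient Ricci solitons with nonnegative sectional curvature}, arXiv:2611.39905.
\bibitem{DZ1} Y. Deng and X. Zhu, \textit{Steady Ricci solitons with horizontally $\epsilon$-pinched Ricci curvature}, arXiv:1601.02111.
\bibitem{DZ2} Y. Deng and X. Zhu, \textit{Asymptotic behavior of positively curved steady Ricci solitons}, Trans. Amer. Math. Soc. 370 (2018).
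\bibitem{DZ3} Y. Deng and X. Zhu, \textit{Higher dimensional steady Ricci solitons with linear curvature decay}, J. Eur. Math. Soc. 22 (2020).
\bibitem{Fa} H. Fang, \textit{Symmetry and uniqueness of four-dimensional steady Ricci solitons}, arXiv:2612.01639.
\bibitem{Gr} M. Gromov, \textit{Almost flat manifolds}, J. Differential Geom. 13 (1978).
\bibitem{Ha} R. Hamilton, \textit{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry 2 (1995).
\bibitem{HHS} D. Han, A. G. Hebbar and N. \v Se\v sum, \textit{Geometry of symmetric 4d steady solitons}, arXiv:2611.40481.
\bibitem{He} A. G. Hebbar, \textit{$\kappa$-solutions with the round cylinder as an asymptotic shrinker}, arXiv:2605.14905.
\bibitem{HN} H.-J. Hein and A. Naber, \textit{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).
\bibitem{La} Y. Lai, \textit{A family of 3d steady gradient solitons that are flying wings}, J. Differential Geom. 126 (2024).
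\bibitem{MMS} Z. Ma, H. Mahmoudian and N. \v Se\v sum, \textit{Unique asymptotics of steady Ricci solitons with symmetry}, arXiv:2311.09405.
\bibitem{MW} O. Munteanu and J. Wang, \textit{Positively curved shrinking Ricci solitons are compact}, J. Differential Geom. 106 (2017).
\bibitem{Ni} L. Ni, \textit{Ancient solutions to K\"ahler-Ricci flow}, Math. Res. Lett. 12 (2005).
\bibitem{Pe} G. Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{PT} A. Petrunin and W. Tuschmann, \textit{Diffeomorphism finiteness, positive pinching, and second homotopy}, Geom. Funct. Anal. 9 (1999).
\bibitem{Sh} V. Sharafutdinov, \textit{The radius of injectivity of a complete open manifold of nonnegative curvature}, Dokl. Akad. Nauk SSSR 231 (1976).
\bibitem{Xi} Y. Xiao, \textit{Scalar curvature estimates for noncollapsed gradient steady Ricci solitons with $O(n-1)$-symmetry}, arXiv:2612.05909.
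\bibitem{Zh} Y. Zhang, \textit{On equivalence between noncollapsing and bounded entropy for ancient solutions to the Ricci flow}, arXiv:1705.07240.
\bibitem{ZZ} Z. Zhao and X. Zhu, \textit{Rigidity of the Bryant Ricci soliton}, arXiv:2212.02889.
\end{thebibliography}

\end{document}
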